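\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\mathcal B}

\title{Ramsey theorems on spheres in a dimension independent of the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Ge proved that every $2$-coloring of the $3$-sphere of radius $1/\sqrt2$ contains a monochromatic unit equilateral triangle. We prove the same for every triangle and every radius larger than its circumradius. The dimension $3$ is optimal. More generally, for two colors and every simplex, we show that the dimension in the Matou\v sek--R\"odl theorem can be chosen independently of the radius. For $k$ colors and the equilateral triangle, the least dimension that works for all radii lies between $k$ and $2k-1$.
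\end{abstract}

\section{Introduction}

Let $\Sp^n(r)\subset\R^{n+1}$ be the sphere of radius $r$ about the origin, and let $\Sp^n=\Sp^n(1)$. Write $\Sp^n(r)\to_k X$ if every $k$-coloring of $\Sp^n(r)$ contains a monochromatic congruent copy of $X$. Colorings are arbitrary; no measurability is assumed. A \emph{simplex} is an affinely independent set of at least two points, and $\rho(X)$ denotes its circumradius. Triangles are nondegenerate, and $R$ is the unit equilateral triangle.

\paragraph{Previous results.}
Matou\v sek and R\"odl \cite{MR} proved that for every simplex $X$, every $k$ and every $\varepsilon>0$, there is $n=n(X,k,\varepsilon)$ with $\Sp^n(\rho(X)+\varepsilon)\to_k X$. Frankl and R\"odl \cite{FR} showed that $n=O_{X,\varepsilon}(\log k)$ suffices. P\'alv\"olgyi \cite{P} recently proved the analogue of the Matou\v sek--R\"odl theorem for solvable transitive configurations. In all these results the dimension depends on $\varepsilon$.

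Bounds independent of the radius are known for two-point sets, starting with Lov\'asz \cite{L}. The sharp result is due to Cherkashin and Voronov (\cite{CV1} for $k=3$, and \cite[Theorem 1.1]{CV2} in general):
\begin{equation}\label{eq:CV}
\text{for $k\ge3$ and $0<d<2r$,}\qquad \Sp^{k-1}(r)\to_k\{\text{two points at distance }d\}.
\end{equation}

For triangles, Zhao and Ge \cite{ZG} proved that $\Sp^3(1/\sqrt2)\to_2R$ and $\Sp^2(1/\sqrt2)\not\to_2R$. At the same radius they proved $\Sp^3(1/\sqrt2)\to_2T$ for the triangles $T$ with sides $a,1,1$, where $0<a<\sqrt2$. In all these cases one vertex is orthogonal to the other two, and their proofs depend on this.

\paragraph{New results.}
Our first theorem removes the restrictions on both the triangle and the radius.

\begin{main}\label{A}
For every triangle $T$ and every $r>\rho(T)$, we have $\Sp^3(r)\to_2T$.
\end{main}

So the threshold dimension is $2$ or $3$ for every $T$ and every $r>\rho(T)$. The value $3$ occurs by \cite{ZG}, so the dimension in Theorem~\ref{A} is optimal. The hypothesis cannot be weakened to $r\ge\rho(T)$ in any dimension: coloring $\Sp^n(\rho(T))$ by the sign of the first nonzero coordinate avoids $T$ whenever $T$ is acute or right.

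Our second theorem removes $\varepsilon$ from the two-color Matou\v sek--R\"odl theorem for all simplices.

\begin{main}\label{Bthm}
For every simplex $X$ there is $n=n(X)$ such that $\Sp^n(r)\to_2X$ for all $r>\rho(X)$.
\end{main}

Our third theorem allows any number of colors. For the equilateral triangle it determines the best radius-independent dimension within a factor of two. This dimension is linear in $k$, although the threshold is $O(\log k)$ at each fixed radius.

\begin{main}\label{C}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] $\Sp^{2k-1}(r)\to_kR$ for all $r>\rho(R)=1/\sqrt3$.
\item[(b)] $\Sp^{k-1}(r)\not\to_kR$ for all $r$ sufficiently close to $1/\sqrt3$.
\item[(c)] If $X$ is a regular simplex whose number $m$ of vertices is a prime power, then $\Sp^{(m-1)k}(r)\to_kX$ for all $r>\rho(X)$.
\end{enumerate}
\end{main}

We do not determine which pairs $(T,r)$ have threshold $2$, or whether Theorem~\ref{Bthm} holds for more colors. The recent result \eqref{eq:CV} is used only in Theorem~\ref{C}(a). Without it, part (c) gives dimension $2k$ in place of $2k-1$.

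\paragraph{Gram matrices.}
A \emph{$\Gamma$-tuple} is a tuple of vectors with Gram matrix $\Gamma$. We write $\Gamma\succ0$ if $\Gamma$ is positive definite. Let $X=\{x_1,\dots,x_m\}$ be a simplex with circumcenter $0$ and circumradius $\rho$, and put
\[
\Gamma_r=\Bigl(1-\frac{|x_i-x_j|^2}{2r^2}\Bigr)_{i,j}.
\]
This is the Gram matrix of the unit vectors $(x_i,\sqrt{r^2-\rho^2})/r$. Hence $\Gamma_r\succ0$ for $r>\rho$, while $\Gamma_\rho$ has rank $m-1$. After rescaling, the copies of $X$ on $\Sp^n(r)$ are exactly the $\Gamma_r$-tuples on $\Sp^n$. We therefore work on unit spheres.

\section{Proof of Theorem \ref{A}}

Let $t_1,t_2,t_3$ be the three entries of $\Gamma_r$ above the diagonal. Any three unit vectors with these pairwise inner products, in any order, form a copy of the rescaled triangle. Suppose that a red--blue coloring of $\Sp^3$ has no monochromatic copy. In particular, both colors occur.

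\subsection*{Case 1: at least two of the $t_i$ are nonzero}

Say $t_1t_2\ne0$. We find a red point, a blue point and a closed walk of odd length, such that every step of the walk forms a copy with each of the two points. (Oppositely colored antipodes are used in \cite{ZG}, and odd cycles with neighbors of prescribed colors in \cite{CV1}.)

For $\{i,j,l\}=\{1,2,3\}$ we have
\[
(1-t_i^2)(1-t_j^2)-(t_l-t_it_j)^2=\det\Gamma_r>0 .
\]
So on some interval $(u_0,1)$ with $u_0>\max t_i^2$, the equations
\[
\cos\alpha_l(u)=\frac{ut_l-t_it_j}{\sqrt{(u-t_i^2)(u-t_j^2)}}
\]
define continuous functions $\alpha_1,\alpha_2,\alpha_3$ with values in $(0,\pi)$.

The function $\alpha_3$ is not constant. Otherwise we would have a polynomial identity
\[
(ut_3-t_1t_2)^2=C(u-t_1^2)(u-t_2^2)
\]
with $C<1$, and this fails at $u=0$. Hence, for a suitable choice of sign, $\sigma=\alpha_1+\alpha_2\pm\alpha_3$ is not constant. Fractions with odd denominator are dense, so we can fix $u\in(u_0,1)$ with $\sigma(u)=2\pi a/b$, where $a\in\Z$ and $b$ is an odd positive integer.

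There are a red point $p$ and a blue point $q$ with $\ip pq=2u-1$. Indeed, any two sufficiently close points of $\Sp^3$ both have inner product $2u-1$ with some third point. If there were no such $p,q$, the coloring would be locally constant, hence constant.

Identify $\R^4$ isometrically with $\R\times\R\times\mathbb C$ so that $p,q=(\sqrt u,\pm\sqrt{1-u},0)$, and put
\[
z_i(\phi)=\Bigl(\frac{t_i}{\sqrt u},\ 0,\ \sqrt{1-\frac{t_i^2}{u}}\;e^{\mathrm i\phi}\Bigr)\in\Sp^3 .
\]
For $\{i,j,l\}=\{1,2,3\}$ and every $\phi$,
\begin{equation}\label{eq:walk}
\ip{z_i(\phi)}p=\ip{z_i(\phi)}q=t_i,\qquad \ip{z_i(\phi)}{z_j(\phi\pm\alpha_l)}=t_l .
\end{equation}
Consider the walk
\[
z_1(0),\quad z_2(\pm\alpha_3),\quad z_3(\pm\alpha_3+\alpha_1),\quad z_1(\sigma),\quad z_2(\sigma\pm\alpha_3),\quad\dots
\]
It returns to its start after $3b$ steps. Since $3b$ is odd, two consecutive points have the same color. By \eqref{eq:walk} they form a monochromatic copy with $p$ or with $q$, a contradiction.

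\subsection*{Case 2: $t_1=t_2=0$ and $t_3=\cos\theta$, where $0<\theta<\pi$}

This is exactly the case treated in \cite{ZG}. We give a short independent proof. Call two points at angle $\theta$ a \emph{$\theta$-pair}.

If a $\theta$-pair is red, then the great circle orthogonal to it is entirely blue. That circle contains a blue $\theta$-pair, so the great circle through the original pair is entirely red. The same holds with the colors exchanged. Thus:
\begin{quote}
$(*)$ The great circle through a monochromatic $\theta$-pair is monochromatic, and the orthogonal great circle has the other color.
\end{quote}

A monochromatic $\theta$-pair exists. Indeed, as the radius of a circle in $\Sp^3$ varies, a chord of length $2\sin(\theta/2)$ subtends every central angle in $[\theta,\pi]$. An angle $2\pi a/b$ with $b$ odd gives an odd closed walk of $\theta$-pairs. By $(*)$, there are therefore orthogonal great circles $P$ and $Q$ with $P$ red and $Q$ blue.

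Suppose first that $\theta=\pi/2$, and take a great $2$-sphere containing $P$. Every great circle in it meets $P$, so by $(*)$ it contains no blue orthogonal pair. Hence each orthonormal triple in it has exactly one blue point. The Kochen--Specker theorem \cite{KS} states that no such coloring of $\Sp^2$ exists.

Now suppose that $\vartheta=\min(\theta,\pi-\theta)<\pi/2$. For $0<\psi<\pi/2$, put
\[
M_\psi=\{(\sin\psi) v+(\cos\psi) e:\ v\in P,\ e\in Q\}.
\]
The set $M_\vartheta$ is red. Indeed, a blue point $(\sin\vartheta)v+(\cos\vartheta)e$ would form a blue $\theta$-pair with $e$ or $-e$, and the great circle through this pair contains the red point $v$.

Suppose that $M_\psi$ is red and $\psi>\vartheta/2$. Define $\psi^*\in(0,\psi)$ by $\cos\psi^*=\cos\psi/\cos(\vartheta/2)$. For orthogonal $v,v'\in P$ and $e\in Q$, consider the great circle
\[
c(t)=\cos t\,\bigl((\sin\psi^*)v+(\cos\psi^*)e\bigr)+(\sin t)v' .
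\]
The four points $\pm c(\pm\vartheta/2)$ lie in $M_\psi$ and include a $\theta$-pair, so this circle is red. As $v,v',e$ vary, these circles cover $M_\omega$ for every $\omega\in[\psi^*,\pi/2)$. So all these sets are red.

Apply this step first with $\psi=\vartheta$, and repeat it with $\psi^*$ in place of $\psi$ as long as $\psi^*>\pi/4$. Each step multiplies $\cos\psi$ by a fixed factor greater than $1$, so the process stops. Hence $M_{\pi/4}$ is red. Exchanging $P$ with $Q$ and red with blue shows that $M_{\pi/4}$ is also blue, a contradiction. \qed

\section{Proof of Theorem \ref{Bthm}}

Although $\Gamma_r$ degenerates as $r\downarrow\rho$, the submatrix belonging to a suitable facet does not. We put that facet in an orbit of one fixed $2$-group (Lemma~\ref{orbit}) and apply a topological argument (Lemmas~\ref{spread} and~\ref{BU}). Lemma~\ref{transfer} converts an arbitrary coloring into a continuous function, at a cost in dimension that does not depend on $r$.

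Let $\mathcal E_l$ be the set of positive semidefinite $l\times l$ matrices with unit diagonal.

\subsection{Orbits of $2$-groups}

Bukh and Karasev \cite{BK} used embeddings into orbits of elementary abelian groups for Knaster's problem. We use nonabelian groups. The approximation below is a discrete form of the innovations representation from filtering theory.

\begin{lemma}\label{orbit}
Let $\Gamma^*\in\mathcal E_l$ be positive definite. There are a Euclidean space $V$, a finite $2$-group $G\subset O(V)$, elements $g_1,\dots,g_l\in G$ and an open neighborhood $\mathcal U$ of $\Gamma^*$ in $\mathcal E_l$ with the following property. Every matrix in $\mathcal U$ is the Gram matrix of $(g_1y,\dots,g_ly)$ for some unit vector $y\in V$.
\end{lemma}

\begin{proof}
Call a matrix \emph{dyadic} if it is the Gram matrix of $l$ unit vectors in one orbit of some finite orthogonal $2$-group. It suffices to show that dyadic matrices are dense in $\mathcal E_l$. Indeed, the convex hull of finitely many dyadic matrices then contains a neighborhood of $\Gamma^*$. Take the product of their groups, acting on the direct sum of their spaces, with $g_i=(g_i^{(\nu)})_\nu$. The vector $y=(\sqrt{\lambda_\nu}\,y^{(\nu)})_\nu$ realizes the convex combination with weights $\lambda_\nu$.

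Fix unit vectors $v^1,\dots,v^l\in\R^l$. We approximate their Gram matrix in three steps.

\emph{Step 1: Gaussian mixtures.}
Let $\varphi$ be the standard normal density, let $n$ be large, and put $\delta=n^{-1/3}$. For $a=1,\dots,l$, let $Q_a(\omega)=\prod_{t=1}^n\varphi(\omega_t-a\delta)$, a density on $\R^n$. Partition $\R^n$ into sets $\Omega_1,\dots,\Omega_l$ according to which $a$ is nearest to $\sum_t\omega_t/(n\delta)$, taking the smaller $a$ in a tie. Under $Q_a$ this statistic has mean $a$ and variance $n^{-1/3}$. Hence $\int_{\Omega_a}Q_a\to1$ as $n\to\infty$.

For a unit vector $v\in\R^l$, put $P_v=\sum_av_a^2Q_a$. Let $\epsilon_v:\R^n\to\{\pm1\}$ equal the sign of $v_a$ on $\Omega_a$, where the sign of $0$ is $+1$. Since $(\sqrt x-\sqrt{x'})^2\le|x-x'|$,
\[
\Bigl\|\epsilon_v\sqrt{P_v}-\sum_av_a\mathbf 1_{\Omega_a}\sqrt{Q_a}\Bigr\|_2^2\le\sum_av_a^2\Bigl(1-\int_{\Omega_a}Q_a\Bigr)\longrightarrow0 .
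\]
The functions $\mathbf 1_{\Omega_a}\sqrt{Q_a}$ are orthogonal in $L^2(\R^n)$, and their norms tend to $1$. So the Gram matrix of the functions $\epsilon_{v^i}\sqrt{P_{v^i}}$ tends to that of the $v^i$.

\emph{Step 2: triangular shifts.}
Under $P_v$, the conditional density of $\omega_t$ given $\omega_1,\dots,\omega_{t-1}$ is $\sum_a\pi_{t,a}\varphi(\omega_t-a\delta)$. Here the probabilities $\pi_{t,a}$ are proportional to $v_a^2\prod_{s<t}\varphi(\omega_s-a\delta)$. The conditional mean $b_t=\delta\sum_aa\pi_{t,a}$ is a bounded continuous function of $\omega_1,\dots,\omega_{t-1}$. Define a probability density
\[
P'_v(\omega)=\prod_{t=1}^n\varphi\bigl(\omega_t-b_t(\omega_1,\dots,\omega_{t-1})\bigr).
\]
After translation by $b_t$, the $t$-th conditional densities of $P_v$ and $P_v'$ are $\mathbb E\varphi(x-\xi)$ and $\varphi(x)$, for a random variable $\xi$ with $\mathbb E\xi=0$ and $|\xi|\le l\delta\le1$. Let $\xi'$ be an independent copy of $\xi$. Relative entropy is at most the $\chi^2$-divergence, which for these two densities is
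\[
\int\frac{(\mathbb E\varphi(x-\xi))^2}{\varphi(x)}\,dx-1=\mathbb Ee^{\xi\xi'}-1\le\mathbb E\bigl[\xi\xi'+(\xi\xi')^2\bigr]\le(l\delta)^4 .
\]
The standard bound of Hellinger distance by relative entropy and the chain rule now give
\[
\bigl\|\sqrt{P_v}-\sqrt{P'_v}\bigr\|_2^2\le D(P_v\,\|\,P'_v)\le n(l\delta)^4\longrightarrow0 .
\]
It therefore suffices, for fixed $n$, to approximate the Gram matrix of the functions $\epsilon_{v^i}\sqrt{P'_{v^i}}$ by dyadic matrices.

\emph{Step 3: discretization.}
Let $\Lambda=2^{-j}\Z/2^{j}\Z$, with representatives in $[-2^{j-1},2^{j-1})$. On the space of functions $y:\Lambda^n\to\R$, consider all maps
\[
(gy)(\omega)=\epsilon(\omega)\,y\bigl(\omega_1-\beta_1,\ \omega_2-\beta_2(\omega_1),\ \dots,\ \omega_n-\beta_n(\omega_1,\dots,\omega_{n-1})\bigr),
\]
where $\epsilon:\Lambda^n\to\{\pm1\}$ and $\beta_t:\Lambda^{t-1}\to\Lambda$ are arbitrary. These are signed permutations of coordinates. They are closed under composition, and their number is a power of $2$. So they form an orthogonal $2$-group.

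Take $y(\omega)=2^{-jn/2}\prod_t\sqrt{\varphi(\omega_t)}$. Define $g_i$ using $\epsilon_{v^i}$ and the functions $b_t$ belonging to $v^i$, rounded down to $2^{-j}\Z$. View $2^{jn/2}g_iy$ as a step function on $\R^n$, with cubes of side $2^{-j}$. As $j\to\infty$, it converges almost everywhere to $\epsilon_{v^i}\sqrt{P'_{v^i}}$. Since the $b_t$ are bounded, it is dominated by $Ce^{-|\omega|^2/8}$ with $C$ independent of $j$. So it converges in $L^2$. Hence $|y|\to1$, and the Gram matrix of the vectors $g_iy/|y|$ has the required limit.
\end{proof}

\subsection{Two topological lemmas}

For integers $c\ge1$ and $n\ge0$, put
\[
E(c,n)=\Sp^c\times\Sp^{2c}\times\dots\times\Sp^{2^{n-1}c}.
\]
This is a point if $n=0$. The group $K_n=\{\pm1\}^n$ acts on it by changing the signs of the factors. The next lemma replaces an arbitrary $2$-group by $K_n$. Its induction is in the spirit of K\v r\'\i\v z \cite{K}; compare also \cite{P}.

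\begin{lemma}\label{spread}
Let $G\subset O(V)$ be a finite $2$-group and let $c\ge1$. There are $n$, $N$ and a continuous family of linear isometric embeddings $\Phi(e):V\to\R^N$, $e\in E(c,n)$, with the following property. For every $e$ and every $g\in G$, there is $a\in K_n$ with $\Phi(ae)=\Phi(e)g$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, for all $c$ simultaneously. For the trivial group take $n=0$. Otherwise, choose a subgroup $H$ of index $2$ and $g_0\in G\setminus H$. For $i=0,\dots,c$ in turn, apply the induction hypothesis to $H$ to get a family $\Phi_i$ on
\[
E_i=E(2^{1+n_0+\dots+n_{i-1}}c,\ n_i).
\]
Then $\Sp^c\times E_0\times\dots\times E_c=E(c,n)$, where $n=1+\sum n_i$.

Let $\kappa(s)$ be the identity if $s\ge0$, and $g_0$ if $s<0$. For $t=(t_0,\dots,t_c)\in\Sp^c$, define
\[
\Phi(t,e_0,\dots,e_c)v=\bigl(|t_i|\,\Phi_i(e_i)\kappa(t_i)v\bigr)_{i=0}^c .
\]
This is an isometric embedding. It depends continuously on the parameters, because $|t_i|$ vanishes where $\kappa(t_i)$ jumps.

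Given $g\in G$, let $\sigma=1$ if $g\in H$, and $\sigma=-1$ otherwise. If $t_i\ne0$, then $\kappa(t_i)g=h_i\kappa(\sigma t_i)$ for some $h_i\in H$; choose $a_i$ with $\Phi_i(a_ie_i)=\Phi_i(e_i)h_i$. If $t_i=0$, choose $a_i$ arbitrarily. Then $a=(\sigma,a_0,\dots,a_c)$ has the required property.
\end{proof}

The next proof uses the standard characteristic-class method for Borsuk--Ulam theorems on products of spheres.

\begin{lemma}\label{BU}
Let $E=E(2,n)$, and let $f:[-1,1]\times E\to\R$ be continuous. There is a $K_n$-orbit $O\subset E$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $f$ vanishes on $\{s\}\times O$ for some $s\in[-1,1]$;
\item[(ii)] $f$ is everywhere positive, or everywhere negative, on $\{-1,1\}\times O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ continuously to $(\R/6\Z)\times E$ by
\[
f(s,e)=(2-s)f(1,e)-(s-1)f(-1,e)\quad(1\le s\le2),\qquad f(s+3,e)=-f(s,e).
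\]
The quotient of $(\R/6\Z)\times E$ by $s\mapsto s+3$ and by $K_n$ is $\R P^1\times\prod_{j=1}^n\R P^{2^j}$. Its mod $2$ cohomology ring is
\[
\mathbb F_2[x_0,\dots,x_n]\big/\bigl(x_0^2,\ x_1^{3},\dots,x_n^{2^n+1}\bigr).
\]

Characters $\chi$ of $K_n$ correspond to linear forms $\ell_\chi$ in $x_1,\dots,x_n$. Put $f_\chi(s,e)=\sum_{a\in K_n}\chi(a)f(s,ae)$. This is a section of a line bundle over the quotient, with first Stiefel--Whitney class $x_0+\ell_\chi$. Likewise, $(s,e)\mapsto f_\chi(-1,e)$ is a section of a line bundle with class $\ell_\chi$.

Take the sections of the first kind for all $\chi$, and those of the second kind for all nontrivial $\chi$. The direct sum of their bundles has top Stiefel--Whitney class
\[
x_0\prod_{\ell\ne0}\ell\,(x_0+\ell)=x_0\prod_{\ell\ne0}\ell^2 .
\]
Exactly $2^{j-1}$ nonzero forms have $x_j$ as their variable of highest index. So the lexicographically leading monomial of this product is $x_0\prod_jx_j^{2^j}$, with coefficient $1$. The class is therefore nonzero, and the sections have a common zero $(s,e)$. We may assume $-1\le s<2$.

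Let $O=K_ne$. By Fourier inversion, $f(s,\cdot)$ vanishes on $O$ and $f(-1,\cdot)$ equals a constant $\beta$ on $O$. If $s\le1$ or $\beta=0$, then (i) holds. Otherwise $1<s<2$ and $f(1,\cdot)=\beta(s-1)/(2-s)$ on $O$, so (ii) holds.
\end{proof}

\subsection{From colorings to continuous functions}

\begin{lemma}\label{correct}
Consider a finite graph of maximum degree at most $\Delta$, where $\Delta\ge1$. Suppose each edge $uv$ carries a real number $b_{uv}$ with $|b_{uv}|\le1/(8\Delta)$. Then there are unit vectors $\xi_u\in\R^{\Delta^2+1}$ with $\ip{\xi_u}{\xi_v}=b_{uv}$ for every edge $uv$.
\end{lemma}

\begin{proof}
Greedily choose labels $\lambda(u)\in\{1,\dots,\Delta^2+1\}$ so that vertices at distance $1$ or $2$ have different labels. Let $(e_i)$ be the standard basis. In order of increasing label, we construct unit vectors with
\[
\xi_u\in\operatorname{span}(e_1,\dots,e_{\lambda(u)}),\qquad|\xi_u-e_{\lambda(u)}|\le\frac1{2\sqrt\Delta}.
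\]
The neighbors $v$ of $u$ that have already been treated have distinct labels, all less than $\lambda(u)$. So the matrix with rows $\xi_v$ is within operator norm $1/2$ of a matrix with orthonormal rows. Its least singular value is therefore at least $1/2$. Hence there is $\zeta$ in the span of these $\xi_v$ with $\ip\zeta{\xi_v}=b_{uv}$ for all of them, and
\[
|\zeta|\le\frac{2\sqrt\Delta}{8\Delta}=\frac1{4\sqrt\Delta}.
\]
(Take $\zeta=0$ if there are no such neighbors.) Put $\xi_u=\zeta+\sqrt{1-|\zeta|^2}\,e_{\lambda(u)}$. This is a unit vector with the required inner products, and $|\xi_u-e_{\lambda(u)}|\le2|\zeta|$.
\end{proof}

The point of the next lemma is that $M$ does not depend on $\eta$, $\Gamma'$ or $\Psi$.

\begin{lemma}\label{transfer}
Let $Z\subset\R^D$ be compact and invariant under a finite group $F\subset O(D)$. Put $\Delta=5^D|F|$ and $M=\Delta^2+1$. Let $\Psi:Z\to\Sp^{N-1}$ be continuous, let $\Gamma'\in\mathcal E_m$ be positive definite, and let $\Gamma=(1-\eta)\Gamma'+\eta I$ with $0<\eta<1$.

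Suppose that some coloring $c:\Sp^{N+M-1}\to\{\pm1\}$ has no monochromatic $\Gamma$-tuple. Then there is a continuous $h:Z\to\R$ with the following property. Whenever $z_1,\dots,z_m$ lie in one $F$-orbit and $(\Psi(z_i))_i$ is a $\Gamma'$-tuple, the values $h(z_i)$ include both $1$ and $-1$.
\end{lemma}

\begin{proof}
Choose $0<\tau\le\eta/(8\Delta)$ smaller than half the gap between any two distinct values among the entries of $\Gamma'$. Choose $\delta>0$ so that $|z-z'|<\delta$ implies $|\Psi(z)-\Psi(z')|\le\tau/2$. Let $U$ be a maximal subset of $Z$ with pairwise distances at least $\delta$. The open $\delta$-balls about its points cover $Z$. Let $(\phi_u)_{u\in U}$ be a subordinate partition of unity.

Join $u,v\in U$ if there are points $z,z'$ in one orbit such that $|z-u|<\delta$, $|z'-v|<\delta$, and $\ip{\Psi(z)}{\Psi(z')}$ equals an off-diagonal entry $\gamma$ of $\Gamma'$. In that case
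\[
|\ip{\Psi(u)}{\Psi(v)}-\gamma|\le\tau .
\]
By the choice of $\tau$, the value $\gamma=\gamma_{uv}$ is determined by $u$ and $v$. Also $u\ne v$, since $\gamma<1$. Every neighbor of $u$ lies within $2\delta$ of a point of the orbit $Fu$. Comparing volumes shows that all degrees are at most $\Delta$.

Apply Lemma~\ref{correct} with $b_{uv}=\frac{1-\eta}\eta\bigl(\gamma_{uv}-\ip{\Psi(u)}{\Psi(v)}\bigr)$, and put
\[
w_u=\bigl(\sqrt{1-\eta}\,\Psi(u),\ \sqrt\eta\,\xi_u\bigr)\in\Sp^{N+M-1},\qquad h(z)=\sum_{u\in U}\phi_u(z)\,c(w_u).
\]
Then $\ip{w_u}{w_v}=(1-\eta)\gamma_{uv}$ on every edge.

Let $z_1,\dots,z_m$ be as in the statement. If no $h(z_i)$ equals $-1$, then for each $i$ there is $u_i$ with $\phi_{u_i}(z_i)>0$ and $c(w_{u_i})=1$. For $i\ne j$, the vertices $u_i,u_j$ are adjacent and $\gamma_{u_iu_j}=\Gamma'_{ij}$. So $(w_{u_i})_i$ is a monochromatic $\Gamma$-tuple, a contradiction. By symmetry, some $h(z_i)$ also equals $1$.
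\end{proof}

\subsection{Completion of the proof}

Let $X$ have $m$ vertices and circumradius $\rho$. Since $\Gamma_\rho$ has rank $m-1$, we can order the vertices so that its leading $(m-1)\times(m-1)$ block is positive definite. Apply Lemma~\ref{orbit} to this block to get $V$, $G$, $g_1,\dots,g_{m-1}$ and $\mathcal U$. By adding trivial summands, we may assume $\dim V\ge m$.

Apply Lemma~\ref{spread} with $c=2$ to the $2$-group $\{g\otimes g':g,g'\in G\}$ acting on $V\otimes V$. This gives $E=E(2,n)$, $N$ and $\Phi$. Let
\[
Z=\{\pm1\}\times[-1,1]\times E,
\]
with $F=\{\pm1\}^2\times K_n$ acting by sign changes. Let $M$ be as in Lemma~\ref{transfer}. All these objects depend only on $X$.

Choose $r_0>\rho$ so that the leading block of $\Gamma_r$ lies in $\mathcal U$ for $\rho<r\le r_0$. We claim that $\Sp^{N+M-1}(r)\to_2X$ for all such $r$. Fix $r$, and suppose that some coloring of $\Sp^{N+M-1}$ has no monochromatic $\Gamma_r$-tuple.

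Choose $\eta>0$ so small that $\Gamma'=(\Gamma_r-\eta I)/(1-\eta)$ is positive definite and has its leading block in $\mathcal U$. By Lemma~\ref{orbit}, and since $\dim V\ge m$, there are unit vectors $y,y'\in V$ such that
\[
(g_1y,\dots,g_{m-1}y,\ y')\quad\text{is a $\Gamma'$-tuple.}
\]
Choose a continuous path of unit vectors $y_s\in V$, $-1\le s\le1$, with $y_1=y$ and $y_{-1}=y'$. Define
\[
\Psi(\sigma,s,e)=\Phi(e)(y_s\otimes y_\sigma),\qquad(\sigma,s,e)\in Z .
\]
Let $h$ be given by Lemma~\ref{transfer}. Apply Lemma~\ref{BU} to $f(s,e)=h(1,s,e)$, and let $e$ be a point of the resulting orbit.

In case (i), choose $a_i\in K_n$ with $\Phi(a_ie)=\Phi(e)(1\otimes g_i)$. The points $(1,s,a_ie)$ for $i<m$ and the point $(-1,s,e)$ lie in one $F$-orbit. Their images under $\Psi$ are
\[
\Phi(e)(y_s\otimes g_iy)\quad(i<m),\qquad\Phi(e)(y_s\otimes y'),
\]
and these form a $\Gamma'$-tuple. But $h$ vanishes at the first $m-1$ points, so it cannot take both values $\pm1$. This contradicts Lemma~\ref{transfer}.

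In case (ii), choose $a_i\in K_n$ with $\Phi(a_ie)=\Phi(e)(g_i\otimes1)$. The points $(1,1,a_ie)$ for $i<m$ and the point $(1,-1,e)$ lie in one $F$-orbit. Their images are
\[
\Phi(e)(g_iy\otimes y)\quad(i<m),\qquad\Phi(e)(y'\otimes y),
\]
and these again form a $\Gamma'$-tuple. But $h$ has the same sign at all $m$ points, which contradicts Lemma~\ref{transfer}.

This proves the claim. For $r>r_0$, the sphere $\Sp^{N+M}(r)$ contains a congruent copy of $\Sp^{N+M-1}(r_0)$. So $n(X)=N+M$ works for every $r>\rho$. \qed

\section{Proof of Theorem \ref{C}}

We use box complexes, following the method of Alon, Frankl and Lov\'asz \cite{AFL}. The main step is a connectivity bound for exact distances that holds for every positive definite Gram matrix. As usual, $(-1)$-connected means nonempty, and $j$-connected is no condition for $j<-1$. All complexes carry the CW topology.

\subsection{Connectivity}

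For a finite nonempty set $A$ of vectors, let $c(A)$ be the point of its affine hull nearest to the origin. If $A$ lies on a sphere of radius $s$ about the origin, then its circumradius within its affine hull satisfies $\rho(A)^2=s^2-|c(A)|^2$. In particular, $\rho(A)$ does not increase when we pass to a subset.

\begin{lemma}\label{base}
Let $N\ge1$ and $0\le\mu<1$. The simplicial complex $C$ of finite sets $A\subset\Sp^{N-1}$ with $|c(A)|>\mu$ is $(N-2)$-connected.
\end{lemma}

\begin{proof}
The complex is nonempty, so assume $N\ge2$. Put $L=1/\mu\in(1,\infty]$ and $H_a=\{w:\ip wa=1\}$. Let $B_\lambda$ be the closed ball of radius $\lambda$ about the origin. A set $A$ belongs to $C$ exactly when $\bigcap_{a\in A}H_a$ contains a point of norm less than $L$. So $C$ is the directed union of the nerves of the families $(H_a\cap B_\lambda)_{a\in Y}$, over finite $Y\subset\Sp^{N-1}$ and $1<\lambda<L$.

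By the nerve theorem for compact convex sets, such a nerve is homotopy equivalent to
\[
U(Y,\lambda)=B_\lambda\cap\bigcup_{a\in Y}H_a ,
\]
and these equivalences commute with inclusions up to homotopy (see \cite{BKRR}). Fix $Y$, $\lambda$ and $\lambda'\in(\lambda,L)$. It suffices to find a finite $Y'\supset Y$ such that every map $\Sp^j\to U(Y,\lambda)$ with $j\le N-2$ is null-homotopic in $U(Y',\lambda')$.

If $|w|\le\lambda$ and $|w'|=\lambda'$, there is a unit vector $a$ with $\ip aw<1<\ip a{w'}$. Indeed, the open cap $\{a:\ip a{w'}>1\}$ is strictly larger in radius than the possibly empty closed cap $\{a:\ip aw\ge1\}$. By compactness, there is a finite $Y'\supset Y$ such that every such pair $w,w'$ is strictly separated by some $H_a$ with $a\in Y'$.

Let $Q$ be the union of those closed chambers of the arrangement $(H_a)_{a\in Y'}$ that meet $B_\lambda$. By the separation property and convexity, $Q$ is a polytopal complex with $B_\lambda\subset Q\subset B_{\lambda'}$. Its $(N-1)$-skeleton contains $U(Y,\lambda)$ and is contained in $U(Y',\lambda')$. A map $\Sp^j\to U(Y,\lambda)$ is null-homotopic in $B_\lambda$, hence in $Q$. For $j\le N-2$, cellular approximation makes it null-homotopic in the $(N-1)$-skeleton.
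\end{proof}

Let $\Gamma$ be a positive definite $m\times m$ matrix, not necessarily with unit diagonal. A \emph{box} in $\R^N$ is a tuple $(A_1,\dots,A_m)$ of finite nonempty subsets of $\R^N$ such that every element of $A_1\times\dots\times A_m$ is a $\Gamma$-tuple, and
\[
\Gamma-\operatorname{diag}\bigl(\rho(A_1)^2,\dots,\rho(A_m)^2\bigr)\succ0 .
\]
Passing to nonempty subsets preserves both conditions. Let $\B(\Gamma,N)$ be the complex with one cell for each box, namely the product of the abstract simplices on $A_1,\dots,A_m$. Its points are the tuples of probability measures whose supports form a box.

\begin{lemma}\label{conn}
The complex $\B(\Gamma,N)$ is $(N-m-1)$-connected.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $N\ge m$. After rescaling, the case $m=1$ is Lemma~\ref{base} with $\mu=0$. Let $m\ge2$, put $d=N-m-1$, and write
\[
\Gamma=\begin{pmatrix}\Gamma^0&\gamma\\ \gamma^{\mathsf T}&s^2\end{pmatrix},\qquad\mu^2=\gamma^{\mathsf T}(\Gamma^0)^{-1}\gamma<s^2 .
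\]
Let $C$ be the complex of finite sets $A\subset\Sp^{N-1}(s)$ with $|c(A)|>\mu$. It is $d$-connected by Lemma~\ref{base}. By the Schur complement criterion, the last set of every box belongs to $C$.

Fix $A\in C$ and put $c=c(A)$. The vectors $x$ with $\ip xa=\gamma_i$ for all $a\in A$ are exactly
\begin{equation}\label{eq:link}
x=\frac{\gamma_i}{|c|^2}\,c+x',\qquad x'\in A^\perp .
\end{equation}
Put $\Gamma^A=\Gamma^0-\gamma\gamma^{\mathsf T}/|c|^2$. This is positive definite because $|c|>\mu$. The translations $x\mapsto x'$ preserve circumradii. So, by Schur complements again, $(A_1,\dots,A_{m-1},A)$ is a box for $\Gamma$ exactly when the translated sets $A_1',\dots,A_{m-1}'$ form a box for $\Gamma^A$ in $A^\perp$.

Let $\B_A$ be the complex formed by these tuples $(A_1,\dots,A_{m-1})$. If $|A|=j+1$, then $\dim A^\perp\ge N-j-1$. By induction, $\B_A$ is $(d-j)$-connected.

We finish with the usual fiber argument. Let $P$ be the product of $m-1$ copies of the full simplex on the vertex set $\R^N$. It is contractible, and $\B(\Gamma,N)\subset P\times C$. We obtain $P\times C$ from $\B(\Gamma,N)$ by treating the simplices $\sigma_A$ of $C$ in order of increasing dimension $j$, and attaching $P\times\sigma_A$ along
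\[
(P\times\partial\sigma_A)\cup(\B_A\times\sigma_A).
\]
The pair $(P,\B_A)$ is $(d-j+1)$-connected. So, up to homotopy equivalence relative to $\B_A$, it has cells only in dimensions at least $d-j+2$. Each attachment therefore amounts to attaching cells of dimension at least $d+2$. Since $P\times C$ is $d$-connected, so is $\B(\Gamma,N)$.
\end{proof}

\subsection{Colorings}

Let $X$ be a regular simplex with $m$ vertices, let $r>\rho(X)$, and put $\B=\B(\Gamma_r,N)$. Permutations of the $m$ coordinates act on $\B$. The action is free, because the sets in a box are pairwise disjoint.

Suppose that a $k$-coloring of $\Sp^{N-1}$ has no monochromatic $\Gamma_r$-tuple. For a point of $\B$, let $\phi_i$ be the distribution of colors under its $i$-th measure. This defines continuous maps $\phi_1,\dots,\phi_m$ from $\B$ to a $(k-1)$-simplex $\Delta^{k-1}\subset\R^{k-1}$. They are never all equal. Otherwise some color would occur in every set of a box, giving a monochromatic $\Gamma_r$-tuple.

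Subtracting the mean from $(\phi_1,\dots,\phi_m)$ and normalizing therefore gives an equivariant map from $\B$ to
\[
\Sigma=\Bigl\{(w_1,\dots,w_m)\in(\R^{k-1})^m:\ \sum w_i=0,\ \sum|w_i|^2=1\Bigr\}\cong\Sp^{(m-1)(k-1)-1}.
\]

\paragraph{Proof of (c).}
Let $m=p^a$ and $N=(m-1)k+1$. The group $(\Z/p)^a$, permuting the coordinates regularly, acts on $\B$ and $\Sigma$ without global fixed points. By Lemma~\ref{conn}, $\B$ is $(\dim\Sigma)$-connected. Volovikov's lemma \cite{V} states that, for actions of $(\Z/p)^a$ without global fixed points, there is no equivariant map from a $d$-connected complex to a $d$-dimensional sphere. This is a contradiction.

\paragraph{Proof of (a).}
The case $k=2$ follows from Theorem~\ref{A}. Let $k\ge3$, $m=3$ and $N=2k$.

Suppose first that some set in some box contains all $k$ colors. After permuting and shrinking, we may assume that it is the last set $A$ and that $|A|=k$. By \eqref{eq:link}, the unit vectors at the required distance from all points of $A$ form a sphere in a translate of $A^\perp$. This sphere has dimension at least $k-1$. Since the $2\times2$ matrix $\Gamma^A$ is positive definite, its diameter exceeds the side length of the rescaled triangle. By \eqref{eq:CV}, it contains a monochromatic pair at that distance. The point of $A$ with the same color completes a monochromatic triangle, a contradiction.

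So every $\phi_i$ takes values in $\partial\Delta^{k-1}$. Compose each $\phi_i$ with the same homeomorphism $\partial\Delta^{k-1}\to\Sp^{k-2}\subset\R^{k-1}$, and form the equivariant map $\B\to\Sigma$ from these new maps. It misses all points of the form $(w,0,-w)$, because three distinct points of $\Sp^{k-2}$ are never collinear. Hence it is null-homotopic.

The group $\Z/3$ acts freely on $\Sigma\cong\Sp^{2k-3}$, and $\B$ is $(2k-4)$-connected by Lemma~\ref{conn}. So an equivariant map $\Sigma\to\B$ can be built skeleton by skeleton. The composite $\Sigma\to\B\to\Sigma$ is equivariant and null-homotopic. But a self-map of a sphere that commutes with a free action of a nontrivial finite group is never null-homotopic \cite{D}. This is a contradiction.

\paragraph{Proof of (b).}
Color $x\in\Sp^{k-1}\subset\R^k$ by the least index at which its largest coordinate occurs. Suppose that this coloring has monochromatic $\Gamma_r$-tuples for a sequence $r\to1/\sqrt3$. By compactness, some closed cone $\{x:x_i\ge x_j\text{ for all }j\}$ contains three unit vectors with pairwise inner products $-1/2$. These vectors sum to zero. So each of the nonnegative forms $x_i-x_j$ vanishes on all three. The three vectors then lie on the line spanned by $(1,\dots,1)$, which is impossible. \qed

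\end{document}
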